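\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0},linktoc=all]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\esp}[1]{\mathbb{E}\!\left[ #1 \right]}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\lvert #1 \right\rvert}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

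\title{Limit laws for the random moments of toral point scatterers:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Letendre and Ueberschär determined the limits in distribution of the normalized moments in a Poisson model for the new eigenfunctions of a point scatterer on a flat torus. We give a short, self-contained proof of their theorem, with one necessary correction. The limit densities are asserted there to be smooth on the whole space. We show that this is false, since they are unbounded, and we prove that they are smooth outside an explicit compact set of measure zero. Every other assertion is proved as originally stated.
\end{abstract}

\begin{description}
\item[Keywords:] Integration by parts, Point scatterer, Poisson--Dirichlet distribution, Poisson point process.
\item[Mathematics Subject Classification 2020:] 60F05, 60G55, 60H07, 81Q50.
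\end{description}

\tableofcontents


\section{Introduction}
\label{sec intro}

\subsection{Background}

A point scatterer on a flat torus is the Laplacian perturbed by a Dirac potential. The perturbation creates a sequence of new eigenvalues, whose eigenfunctions are Green functions of the Laplacian. Because these functions are explicit, they are a convenient test for the predictions of quantum chaos, such as the Gaussian value distribution suggested by Berry~\cite{Ber1977}. \v{S}eba~\cite{Seb1990} conjectured Gaussian behavior for point scatterers. Keating, Marklof and Winn~\cite{KMW2003} questioned this by analogy with star graphs, and Kurlberg and Ueberschär~\cite{KU} showed that it fails for the fourth moment on Diophantine tori.

To reach moments of all orders, Letendre and Ueberschär~\cite{LU} introduced a random model in which, following Berry and Tabor~\cite{BT1977}, the Laplace spectrum is a Poisson point process. Their main result, \cite[Thm.~1.22]{LU}, describes the joint limit laws of the normalized even moments. The Gaussian values appear exactly when the multiplicities diverge. Otherwise the limit is random, and its law determines the limiting multiplicity.

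This note gives a shorter route to that result, and corrects its clause on the regularity of the limit law. We know of no earlier alternative proof or correction.

\subsection{Random model and main results}
\label{subsec results}

The model of~\cite{LU} is obtained by expanding the moments of an eigenfunction in terms of the wave vectors, randomizing the directions of these vectors, and then randomizing the spectrum. The odd moments vanish. The even ones are \emph{defined} by Eq.~\eqref{eq def M} below, so that the following two definitions are all we need from this construction.

\begin{dfn}
\label{def P A}
Let $q \geq 1$ and let $\mathcal{P}(q)$ be the set of $\alpha \in \N^q$ with $\sum_j j\alpha_j = q$. Writing $\norm{\alpha} = \sum_j \alpha_j$ and $\alpha! = \prod_j \alpha_j!$, we set:
\begin{align*}
P_q(X_1,\dots,X_q) &= \sum_{\alpha \in \mathcal{P}(q)} (-1)^{q-\norm{\alpha}} \frac{q!}{\alpha!} \prod_{j=1}^q X_j^{\alpha_j}, &
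A_q &= \sum_{\alpha \in \mathcal{P}(q)} (-1)^{q-\norm{\alpha}} \frac{(\norm{\alpha}-1)!}{\alpha!} \prod_{j=1}^q \frac{1}{(j!)^{2\alpha_j}}.
\end{align*}
For instance, $P_1=X_1$, $P_2 = X_1^2-2X_2$, $A_1=1$ and $A_2=\frac14$.
\end{dfn}

\begin{dfn}
\label{def model}
A \emph{multiplicity function} is a $\mathcal{C}^1$ map $m:[0,+\infty) \to [1,+\infty)$ such that $m'(t) = O(t^{-\beta})$ at infinity, for some $\beta>0$. Given $m$, let $(\lambda_k)_{k \geq 1}$ be the points of a Poisson process on $[0,+\infty)$ of intensity $\frac{\mathrm{d}\lambda}{16\pi m(\lambda)}$. For $\tau \in \R$ and $q \geq 1$, the \emph{spectral sums} and the \emph{randomized moments} are:
\begin{align}
\label{eq def M}
S^q_\tau &= \sum_{k \geq 1} \frac{m(\lambda_k)}{(\lambda_k-\tau)^{2q}}, &
M^{2q}_\tau &= \frac{(2q)!}{q!} P_q\left(2A_1S^1_\tau,\dots,2A_qS^q_\tau\right).
\end{align}
\end{dfn}

We now describe the limits. From here on, an integer $p \geq 2$ is fixed, and $\mu_{2q} = \frac{(2q)!}{2^q q!}$ is the Gaussian moment of order $2q$.

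\begin{dfn}
\label{def limit}
Let $t_1<t_2<\cdots$ be the points of a Poisson process of unit intensity on $(0,+\infty)$. For $k,q \geq 1$, we set:
\begin{align*}
Z^q &= \sum_{k \geq 1} t_k^{-2q}, & W_k &= \frac{t_k^{-2}}{Z^1}, & Y_q &= \frac{Z^q}{(Z^1)^q} = \sum_{k \geq 1} W_k^q \in (0,1],
\end{align*}
and $Y=(Y_2,\dots,Y_p)$. For $l \in (0,+\infty]$, with the convention $\frac{1}{+\infty}=0$, we define $\Phi_l:\R^{p-1} \to \R^{p-1}$ by:
\begin{equation*}
\Phi_l(y_2,\dots,y_p) = \left(P_q\left(1,\frac{A_2y_2}{2l},\dots,\frac{A_qy_q}{(2l)^{q-1}}\right)\right)_{2 \leq q \leq p}.
\end{equation*}
Finally, we let $R(l) = \left(R_2(l),\dots,R_p(l)\right) = \Phi_l(Y)$. Its law depends on $p$ and $l$ alone.
\end{dfn}

\begin{dfn}
\label{def Sigma}
Let $\Sigma \subset \R^{p-1}$ be the set of points $\big(\sum_{j=1}^d n_j x_j^q\big)_{2 \leq q \leq p}$, where the $n_j$ are positive integers, the $x_j$ are positive reals, and
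\begin{equation*}
\text{either} \quad 0 \leq d \leq p-2 \ \text{ and } \sum_{j=1}^d n_jx_j \leq 1, \qquad \text{or} \quad d=p-1 \ \text{ and } \sum_{j=1}^d n_jx_j = 1.
\end{equation*}
For $p=2$, this gives $\Sigma = \{0\} \cup \{1,\frac12,\frac13,\dots\}$.
\end{dfn}

\begin{thm}
\label{thm main}
Let $m$ be a multiplicity function and let $l \in (0,+\infty]$. If $\tau_n \to +\infty$ and $m(\tau_n) \to l$, then, in distribution,
\begin{equation*}
\left(\frac{M^4_{\tau_n}}{(M^2_{\tau_n})^2},\dots,\frac{M^{2p}_{\tau_n}}{(M^2_{\tau_n})^p}\right) \xrightarrow[n \to +\infty]{} \left(\mu_4R_2(l),\dots,\mu_{2p}R_p(l)\right).
\end{equation*}
The family $(R(l))_{l \in (0,+\infty]}$ has the following properties.
\begin{enumerate}
\item \label{item infinite} We have $R(+\infty)=(1,\dots,1)$, so the convergence is in probability when $l=+\infty$.
\item \label{item density} For $l<+\infty$, the vector $R(l)$ has a density with respect to the Lebesgue measure of $\R^{p-1}$. This density is $\mathcal{C}^\infty$ outside $\Phi_l(\Sigma)$, which is a compact set of measure zero.
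\item \label{item distinct} The vectors $R(l)$ and $R(l')$ have the same law if and only if $l=l'$.
\end{enumerate}
\end{thm}

This is \cite[Thm.~1.22]{LU}, except that Item~\ref{item density} is stated there with no exceptional set. We do not prove that version, because it is false for every $p \geq 2$ and every finite $l$.

\begin{prop}
\label{prop unbounded}
Let $l \in (0,+\infty)$. No density of $R(l)$ is locally bounded on $\R^{p-1}$. In particular, none is continuous.
\end{prop}

Limits in distribution are unique, so another choice of $R(l)$ cannot restore smoothness. The constant function $m=1$ is already a counterexample.

\subsection{Discussion of the proof}
\label{subsec discussion}

The faulty step in~\cite{LU} is in the proof of Lem.~3.14, where a characteristic function is said to decay rapidly because the corresponding density is smooth. That inference needs control of the derivatives at infinity, such as their integrability. The error also affects the proof of Item~\ref{item distinct} in \cite[Lem.~3.19]{LU}, which compares the maxima of two densities. By Prop.~\ref{prop unbounded}, these densities have no maximum.

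For the convergence, we keep the idea of~\cite{LU}: rescale by $m(\tau)$ and pass to the limit in Campbell's formula. We use Laplace transforms, for which the domination is immediate. The rest of the argument is replaced as follows.
\begin{itemize}
\item The limit laws are told apart by the mean of their first coordinate.
\item The density comes from one integration by parts in a real variable. There is no oscillatory integral to estimate, as there is in \cite[App.~B.1]{LU}. If one only wants existence of the density, a Vandermonde determinant is enough (Rem.~\ref{rem Vandermonde}).
\item The map $\Phi_l$ is triangular, so the inversion formulas of \cite[App.~B.2]{LU} are not needed.
\item The positivity of the $A_q$ follows from a quadratic recursion. This replaces the continued fractions and the complex analysis of \cite[App.~B.3]{LU}.
\end{itemize}

Several of these ingredients have a history. The sequence $(W_k)$ has the Poisson--Dirichlet distribution with parameters $(\frac12,0)$, see Pitman and Yor~\cite{PY1997}. Derrida and Flyvbjerg~\cite{DF1987} found that sums of squared random weights such as $Y_2$ have singular densities at the points $\frac1n$. Thus the phenomenon behind Prop.~\ref{prop unbounded} is known in statistical physics, and their analysis matches our set $\Sigma$ for $p=2$. The identity of Lem.~\ref{lem IPP} is a form of the reversibility of Petrov's diffusion~\cite{Pet2009}, which extends that of Ethier and Kurtz~\cite{EK1981}. The measures $\sigma_w$ of Sect.~\ref{subsec regularity} also appear in~\cite{Pet2009}. We prove the identity directly, by adding a point to the process and differentiating in its position, as in the lent particle method of Bouleau and Denis~\cite{BD}. Deducing smoothness from such an identity is Malliavin's method~\cite{Mal1978}. The recursion for the $A_q$ is Kishore's~\cite{Kis1963}; see~\cite{GM} for its derivation from a Riccati equation.

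None of these works, and no lemma of~\cite{LU}, is used in the proofs. Beyond basic probability and calculus, we rely only on the three textbook facts of App.~\ref{app Poisson}.

\subsection{Organization of the paper}

Sect.~\ref{sec sums} treats the convergence of the spectral sums, and Sect.~\ref{sec density} the density of $Y$. Thm.~\ref{thm main} and Prop.~\ref{prop unbounded} are proved in Sect.~\ref{sec proofs}. App.~\ref{app Poisson} states the classical tools, and App.~\ref{app positivity} shows that $A_q>0$.


\section{Limit distribution of the spectral sums}
\label{sec sums}

Let $m$ be a multiplicity function. Since $m'$ tends to $0$, we have $m(\tau)=o(\tau)$, and there are almost surely infinitely many $\lambda_k$. Hence $S^q_\tau>0$. Almost surely, $[\tau-1,\tau+1]$ contains finitely many $\lambda_k$, none equal to $\tau$. By Eq.~\eqref{eq Mecke}, the other terms of $S^q_\tau$ have total expectation at most $\frac{1}{16\pi}\int_{\norm{t}>1}t^{-2q}\dx t$. So $0<S^q_\tau<+\infty$ almost surely, and likewise $0<Z^q<+\infty$.

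\begin{lem}
\label{lem CV}
Let $c_\tau = 8\pi m(\tau)$ and $Z^q_\tau = c_\tau^{2q}S^q_\tau/m(\tau)$. As $\tau \to +\infty$, the vector $(Z^1_\tau,\dots,Z^p_\tau)$ converges in distribution to $(Z^1,\dots,Z^p)$.
\end{lem}

\begin{proof}
Set $r_\tau(t) = m(\tau+c_\tau t)/m(\tau)$ for $t \geq -\tau/c_\tau$. Given $L>0$, we have $c_\tau L \leq \frac{\tau}{2}$ for large $\tau$, and then:
\begin{equation*}
\sup_{\norm{t} \leq L}\norm{r_\tau(t)-1} \leq 8\pi L \sup_{s \geq \tau/2}\norm{m'(s)} \xrightarrow[\tau \to +\infty]{} 0.
\end{equation*}
Let $x_1,\dots,x_p \geq 0$ and $h(t) = \sum_{q=1}^p x_qt^{-2q}$. By Eq.~\eqref{eq Campbell} and the substitution $\lambda = \tau+c_\tau t$,
\begin{equation*}
-\ln \esp{e^{-\sum_q x_qZ^q_\tau}} = \int_{-\tau/c_\tau}^{+\infty} \frac{1-e^{-r_\tau(t)h(t)}}{2r_\tau(t)} \dx t.
\end{equation*}
The integrand is non-negative and at most $h(t)$. For large $\tau$ it is also at most $1$ on $[-1,1]$, where $r_\tau \geq \frac12$. By dominated convergence, the integral tends to $\int_0^{+\infty}(1-e^{-h(t)})\dx t$, which equals $-\ln \mathbb{E}\big[e^{-\sum_q x_qZ^q}\big]$ by Eq.~\eqref{eq Campbell}. We conclude by Thm.~\ref{thm Laplace}.
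\end{proof}


\section{Density of the limit distribution}
\label{sec density}

\subsection{Integration by parts}

Let $\F$ be the algebra of complex-valued smooth functions that depend on finitely many of the independent real variables $y_2,y_3,\dots$. We write $y_1=1$ and $\partial_q = \partial/\partial y_q$. For $f \in \F$, let $\avg{f} = \esp{f(Y_2,Y_3,\dots)}$, which makes sense because $Y_q \in [0,1]$. For $a \geq 1$ and $q \geq 2$, we set:
\begin{align*}
\Gamma_{a,q} &= y_{a+q}-y_{a+1}y_q, & D_a &= \sum_{q \geq 2} q\,\Gamma_{a,q}\,\partial_q, & b_a &= ay_{a+1}-\left(a-\tfrac12\right)y_a.
\end{align*}
Each $D_a$ is a derivation of $\F$.

\begin{lem}
\label{lem IPP}
For all $a \geq 1$ and $f \in \F$, we have $\avg{D_af} = \avg{b_af}$.
\end{lem}

\begin{proof}
Add a point $t>0$ to the process $(t_k)$. It receives the weight $u = (1+Z^1t^2)^{-1}$, and the weights $W_k$ are multiplied by $1-u$. Thus $Y_q$ becomes $v_q = u^q+(1-u)^qY_q \in [0,1]$. Write $v=(v_2,v_3,\dots)$. For $j \geq 1$ and $g \in \F$, Eq.~\eqref{eq Mecke} gives:
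\begin{equation}
\label{eq added point}
\esp{\int_0^{+\infty} u^j g(v) \dx t} = \esp{\sum_{k \geq 1} W_k^j \, g(Y_2,Y_3,\dots)} = \avg{y_jg}.
\end{equation}
The case $g=1$ shows that the left-hand side converges absolutely for every $g$.

We have $t\frac{\mathrm{d}u}{\mathrm{d}t} = -2u(1-u)$, hence $t\frac{\mathrm{d}v_q}{\mathrm{d}t} = -2q(u^q-uv_q)$. Therefore,
\begin{equation*}
\frac12 \frac{\mathrm{d}}{\mathrm{d}t}\big(t\,u^af(v)\big) = \left(au^{a+1}-\left(a-\tfrac12\right)u^a\right)f(v) - \sum_{q \geq 2} q\left(u^{a+q}-u^{a+1}v_q\right)\partial_qf(v).
\end{equation*}
Since $f(v)$ is bounded and $u=O(t^{-2})$, the function $t\,u^af(v)$ tends to $0$ at both ends of $(0,+\infty)$. Integrating in $t$ and applying Eq.~\eqref{eq added point} to each term yields $0 = \avg{b_af}-\avg{D_af}$.
\end{proof}

\subsection{Regularity of the density}
\label{subsec regularity}

Let $J \in \F$ be the determinant of the matrix $(\Gamma_{a,q})$, indexed by $1 \leq a \leq p-1$ and $2 \leq q \leq p$. Let $\F_0$ be the ideal of those $g \in \F$ that vanish on the open set $\{J<\delta\}$ for some $\delta>0$. It is stable under each $D_a$, and under division by $J$ (the quotient being extended by $0$).

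\begin{lem}
\label{lem localized}
If $g \in \F_0$, the measure $B \mapsto \esp{g(Y_2,Y_3,\dots)\mathbf{1}_B(Y)}$ has a smooth density on $\R^{p-1}$.
\end{lem}

\begin{proof}
The Fourier transform of this measure is $\xi \mapsto \avg{ge_\xi}$, where $e_\xi = \exp\big(i\sum_{q=2}^p \xi_qy_q\big)$. We have $D_ae_\xi = \sum_{q=2}^p \Gamma_{a,q}\, iq\xi_qe_\xi$. By Cramer's rule, there are polynomials $C_{q,a} \in \F$, independent of $\xi$, such that $J\xi_qe_\xi = \sum_{a=1}^{p-1}C_{q,a}D_ae_\xi$. Fix $q$ and set $g_a = gC_{q,a}/J \in \F_0$. Applying Lem.~\ref{lem IPP} to $g_ae_\xi$, we get:
\begin{equation*}
\xi_q\avg{ge_\xi} = \sum_{a=1}^{p-1}\avg{g_aD_ae_\xi} = \avg{\tilde{g}e_\xi}, \qquad \text{where } \tilde{g} = \sum_{a=1}^{p-1}\left(b_ag_a-D_ag_a\right).
\end{equation*}
As $\tilde{g}$ lies in $\F_0$ and does not depend on $\xi$, we can iterate. Thus the product of $\avg{ge_\xi}$ with any monomial in $\xi$ is bounded, and Fourier inversion gives a smooth density.
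\end{proof}

\begin{lem}
\label{lem density Y}
The set $\Sigma$ is compact and has measure zero. The vector $Y$ has a density, which is smooth on $\R^{p-1}\setminus\Sigma$.
\end{lem}

\begin{proof}
The sequence $W=(W_k)$ belongs to the set $K$ of sequences $w_1 \geq w_2 \geq \dots \geq 0$ with $\sum_k w_k \leq 1$, which is compact for the product topology. Since $w_k \leq \frac1k$, the function $\varphi_q(w) = \sum_k w_k^q$ is continuous on $K$ for $q \geq 2$. Let $\varphi = (\varphi_2,\dots,\varphi_p)$, so that $Y=\varphi(W)$, and write $J(w)$ for the value of $J$ at $y_q=\varphi_q(w)$.

Consider the probability measure $\sigma_w = \sum_k w_k\delta_{w_k}+\left(1-\sum_k w_k\right)\delta_0$. Its moment of order $j \geq 1$ is $\varphi_{j+1}(w)$. So $J(w)$ is the determinant of the covariance matrix of $x,x^2,\dots,x^{p-1}$ under $\sigma_w$. Hence $J(w) \geq 0$, with equality exactly when a non-zero polynomial of degree at most $p-1$ vanishes $\sigma_w$-almost everywhere, that is when $\sigma_w$ has at most $p-1$ atoms. The atoms are the non-zero values of $w$, together with $0$ if $\sum_k w_k<1$. It follows that:
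\begin{equation*}
J(W)>0 \ \text{ almost surely}, \qquad \text{and} \qquad \Sigma = \varphi\left(\{w \in K \mid J(w)=0\}\right).
\end{equation*}
In particular, $\Sigma$ is compact. It has measure zero because, by Def.~\ref{def Sigma}, it is covered by countably many polynomial images of affine spaces of dimension at most $p-2$.

Let $\chi_n:\R \to [0,1]$ be smooth, equal to $0$ on $(-\infty,\frac{1}{2n}]$ and to $1$ on $[\frac1n,+\infty)$. Let $\rho_n$ be the smooth density given by Lem.~\ref{lem localized} for $g=\chi_n(J)$. If $B$ has measure zero, then $\P\left(Y \in B,\ J(W) \geq \frac1n\right) \leq \int_B\rho_n = 0$ for all $n$. Hence $\P(Y \in B)=0$, and $Y$ has a density.

Finally, let $K_n = \{w \in K \mid J(w) \leq \frac1n\}$ and $y \notin \Sigma$. The decreasing compact sets $K_n \cap \varphi^{-1}(y)$ have empty intersection, so $y$ lies in the open set $U_n = \R^{p-1}\setminus\varphi(K_n)$ for some $n$. On the event $Y \in U_n$ we have $\chi_n(J(W))=1$. Thus the density of $Y$ on $U_n$ is the smooth function $\rho_n$.
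\end{proof}

\begin{rem}
\label{rem Vandermonde}
The existence of the density has a direct proof, independent of the rest of this section. Given $(t_k)_{k>p}$, the vector $(t_1,\dots,t_p)$ is uniform on $\{0<t_1<\dots<t_p<t_{p+1}\}$. On this set, the Jacobian of $(t_1,\dots,t_p) \mapsto (Z^1,\dots,Z^p)$ is $\det\big({-2q}\,t_k^{-2q-1}\big)_{1 \leq q,k \leq p}$, a non-zero multiple of the Vandermonde determinant of the $t_k^{-2}$. So $(t_1,\dots,t_p) \mapsto Y$ is a submersion, and the preimage of a null set is null.
\end{rem}


\section{Proof of the main results}
\label{sec proofs}

\subsection{Proof of Thm.~\ref{thm main}}

By Def.~\ref{def P A}, we have $P_q(sX_1,\dots,s^qX_q) = s^qP_q(X_1,\dots,X_q)$. Besides, $M^2_\tau = 4S^1_\tau$ and $S^j_\tau/(S^1_\tau)^j = m(\tau)^{1-j}Z^j_\tau/(Z^1_\tau)^j$. Taking $s=(2S^1_\tau)^{-1}$ in Eq.~\eqref{eq def M}, we obtain:
\begin{equation*}
\left(\frac{M^{2q}_\tau}{\mu_{2q}(M^2_\tau)^q}\right)_{2 \leq q \leq p} = \Phi_{m(\tau)}\left(\frac{Z^2_\tau}{(Z^1_\tau)^2},\dots,\frac{Z^p_\tau}{(Z^1_\tau)^p}\right).
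\end{equation*}
Now $\Phi_l(y)$ is a polynomial in $(\frac1l,y)$, and $Z^1>0$ almost surely. The convergence in distribution follows from Lem.~\ref{lem CV} and the Continuous Mapping Theorem.

\paragraph{Item~\ref{item infinite}.} We have $P_q(1,0,\dots,0)=1$, hence $R(+\infty)=(1,\dots,1)$. Convergence in distribution to a constant implies convergence in probability.

\paragraph{Item~\ref{item density}.} The only term of $P_q$ containing $X_q$ is $(-1)^{q-1}q!X_q$. So the component of index $q$ of $\Phi_l$ is
\begin{equation*}
(-1)^{q-1}\frac{q!A_q}{(2l)^{q-1}}\,y_q + \left(\text{a polynomial in } y_2,\dots,y_{q-1}\right),
\end{equation*}
and $A_q \neq 0$ by Lem.~\ref{lem A positive}. Solving for $y_2,\dots,y_p$ in turn shows that $\Phi_l$ has a polynomial inverse when $l<+\infty$. It is then a diffeomorphism of $\R^{p-1}$, and the claim follows from Lem.~\ref{lem density Y} by a change of variables.

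\paragraph{Item~\ref{item distinct}.} Since $P_2=X_1^2-2X_2$ and $A_2=\frac14$, we have:
\begin{equation}
\label{eq R2}
R_2(l) = 1-\frac{Y_2}{4l}.
\end{equation}
As $0<\esp{Y_2} \leq 1$, the map $l \mapsto \esp{R_2(l)}$ is injective on $(0,+\infty]$. \qed

\begin{rem}
Lem.~\ref{lem IPP} with $a=1$ and $f=1$ gives $\esp{Y_2}=\frac12$. The limit law of the normalized fourth moment therefore has mean $3-\frac{3}{8l}$.
\end{rem}

\subsection{Proof of Prop.~\ref{prop unbounded}}

The idea is that a single point close to the origin carries almost all the weight. Let $V = \sum_{k \geq 2}(t_k-t_1)^{-2}$. This variable is independent of $t_1$ and distributed as $Z^1$. Choose $L>0$ with $\P(V \leq L) \geq \frac12$. We have $W_1^{-1} = 1+t_1^2\sum_{k \geq 2}t_k^{-2} \leq 1+t_1^2V$, so that:
\begin{equation*}
1 \geq Y_2 \geq W_1^2 \geq (1+t_1^2V)^{-2} \geq 1-2t_1^2V.
\end{equation*}
Since $t_1$ is a standard exponential variable, for all $\epsilon>0$ we get:
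\begin{equation}
\label{eq lower bound}
\P\left(1-\epsilon \leq Y_2 \leq 1\right) \geq \P(V \leq L)\,\P\left(t_1^2 \leq \frac{\epsilon}{2L}\right) \geq \frac12\left(1-e^{-\sqrt{\epsilon/(2L)}}\right).
\end{equation}
The right-hand side is of order $\sqrt{\epsilon}$ as $\epsilon \to 0$.

On the other hand, by Eq.~\eqref{eq R2}, this event says that $R_2(l)$ lies in a given interval of length $\frac{\epsilon}{4l}$. The vector $R(l)$ takes its values in the compact set $\Phi_l([0,1]^{p-1})$. If it had a locally bounded density, the probability of the event would be $O(\epsilon)$, contradicting Eq.~\eqref{eq lower bound}. \qed


\appendix

\section{Reminder on Poisson point processes}
\label{app Poisson}

The next two formulas can be found in \cite[Thm.~3.9 and~4.1]{LP2017}, and the continuity theorem in \cite[Thm.~5.3]{Kal2002}.

\begin{thm}[Campbell, Mecke]
Let $\Pi$ be a Poisson point process on an interval, whose intensity $\nu$ has a locally integrable density. For non-negative measurable functions $g$ and $H$, we have:
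\begin{align}
\label{eq Campbell}
\esp{e^{-\sum_{t \in \Pi}g(t)}} &= \exp\left(-\int \left(1-e^{-g(t)}\right)\nu(\mathrm{d}t)\right),\\
\label{eq Mecke}
\esp{\sum_{t \in \Pi}H(t,\Pi)} &= \int \esp{H(t,\Pi \cup \{t\})}\nu(\mathrm{d}t).
\end{align}
By linearity, Eq.~\eqref{eq Mecke} extends to any complex-valued $H$ such that one side is finite for $\norm{H}$.
\end{thm}

\begin{thm}
\label{thm Laplace}
Let $X_n$ and $X$ be random vectors in $[0,+\infty)^p$. If $\esp{e^{-x \cdot X_n}} \to \esp{e^{-x \cdot X}}$ for every $x \in [0,+\infty)^p$, then $X_n \to X$ in distribution.
\end{thm}


\section{Positivity of the coefficients \texorpdfstring{$A_q$}{Aq}}
\label{app positivity}

\begin{lem}
\label{lem A positive}
We have $A_q>0$ for every $q \geq 1$.
\end{lem}

\begin{proof}
Consider the formal series $G(x) = \sum_{j \geq 0}(-x)^j/(j!)^2$, which satisfies $(xG')'=-G$. Expanding $-\ln G = \sum_{d \geq 1}\frac{(-1)^d}{d}(G-1)^d$ by the multinomial formula and comparing with Def.~\ref{def P A}, we find $-\ln G = \sum_{q \geq 1}A_qx^q$. Hence $F=-xG'/G = \sum_{q \geq 1}qA_qx^q$ satisfies $xF'=x+F^2$. This means that $A_1=1$ and
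\begin{equation*}
q^2A_q = \sum_{j=1}^{q-1}j(q-j)A_jA_{q-j} \qquad \text{for } q \geq 2.
\end{equation*}
The claim follows by induction.
\end{proof}


\end{document}
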